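\documentclass[11pt]{article}

\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Norm}{\operatorname{N}}

\title{Rational approximation and the Lebesgue--Nagell equation $a^2-D=b^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a simpler proof of Lombardo's theorem that $a^2-D=b^p$ has only trivial solutions for $D=2,3,5$ and $p$ an odd prime. A short argument, with numerical steps that can be checked by hand, shows that a nontrivial solution has $p\le37$, $p\le31$ and $p\le23$, respectively. It uses one determinant on consecutive integers, bounded by a product of errors of rational approximation to the exponential. For $D=3,5$ this bound is self-contained, and for $D=2$ it uses a lower bound on $b$ due to Katz and Pratt. For the remaining small exponents we quote existing machine solutions of Thue equations.
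\end{abstract}

\section{Introduction}
This paper concerns the \textit{Lebesgue--Nagell equation}
\begin{equation}\label{eq:main}
a^2-D=b^p,
\end{equation}
in which $D$ is given and one looks for integers $a,b$ and an odd prime $p$. It has been solved for $-100\le D\le-1$ \cite{BMS} and for many positive $D$ \cite{Barros,BennettSiksek}. When $D\pm1$ is a square, however, there is a solution with $|b|=1$ for every $p$, and this defeats the usual sieves. The first three such values of $D$ were settled only recently.

\begin{theorem}[Lombardo \cite{Lombardo}]\label{thm:main}
For $D\in\{2,3,5\}$ and $p$ an odd prime, every integral solution of \eqref{eq:main} is \emph{trivial}, meaning that $(D,a,b)$ is one of $(2,\pm1,-1)$, $(3,\pm2,1)$, $(5,\pm2,-1)$.
\end{theorem}

The difficulty is to bound $p$ so well that the remaining exponents can be handed to a Thue equation solver. Lombardo reaches $p\le47$, $37$, $23$ in four stages. He obtains a first bound from linear forms in logarithms, determines a unit exponent by a modular sieve, and shows by continued fractions that $b$ is large. For $D=3,5$ these two computations run over thousands of primes. He then applies a refinement of Laurent's interpolation determinants, with five parameters tuned on each of $24$ ranges of $p$. We replace these stages by a single argument, which gives the following.

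\begin{theorem}\label{thm:bound}
If \eqref{eq:main} has a nontrivial solution, then $p\le37$ for $D=2$, $p\le31$ for $D=3$, and $p\le23$ for $D=5$.
\end{theorem}

Here is the idea. Let $\alpha>1$ generate the positive units of norm $1$ in $\Q(\sqrt D)$, and put $\beta=(\log\alpha)/p$. A nontrivial solution yields a sequence $f(x)$, $x\in\Z$, of elements of this field with small denominators, such that $\log f(x)$ is within $\delta=\sqrt D\,b^{-p/2}$ of $\beta x$. We take the determinant of the functions $\binom xk$ and $\binom xkf(x)$, $0\le k<2n$, at $4n$ \emph{consecutive} integers. The unit exponent and the size of $b$ then play no part in the choice of points.

Suitably normalised, the determinant is at least about $\delta^n$, unless it vanishes. It is also at most about $2^{4n^2}\prod_{i<2n}(\lambda_i+\delta)$, where $\lambda_i$ is the error in approximating $e^{\beta x}$ by a rational function of degree $i$. One can take $\lambda_i\approx e^n(\beta/2)^{2i+1}$. If $n$ is chosen so that $\lambda_n\approx\delta$, the last $n$ factors match the lower bound, and what is left is about $(8e\beta)^{n^2}$. So we expect a contradiction once $p$ is somewhat larger than $8e\log\alpha\approx21.7\log\alpha$. Nonvanishing needs no zero estimate: for $D=3,5$ the determinant is congruent to $\pm2^{4n^2}$ modulo $\sqrt D$, and for $D=2$ it suffices to translate the points.

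Several ingredients are borrowed. The matrix is of the type introduced by Laurent \cite{Laurent94,LMN,Laurent08}. The use of Galois symmetry in the lower bound is Lombardo's idea, as is the aim of profiting from the fact that the points are real. That rational approximation bounds the singular values of a Hankel operator is the easy half of the theorem of Adamyan, Arov and Krein \cite{AAK}; see \cite{Prokhorov} for its use with determinants. The passage from a circle to an interval in Proposition~\ref{prop:approx} is Newman's trick \cite{Newman,Braess}. What we add is the choice of determinant, the estimate of Lemma~\ref{lem:hankel}, and the congruence for nonvanishing.

\subsection{Known results used in the proof}
The case $D=2$ was studied by Bugeaud, Mignotte and Siksek \cite[\S15.7]{Cohen}, by Chen \cite{Chen}, and by Katz and Pratt \cite{KatzPratt}, whose work left $84$ primes $p\le911$ open. Apart from textbook facts, we quote two results.

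\begin{theorem}[Katz--Pratt {\cite[Theorem~1.5]{KatzPratt}}]\label{thm:KP}
Every nontrivial solution of $a^2-2=b^p$ has $b>10^{1000}$.
\end{theorem}

\begin{theorem}[Small exponents]\label{thm:small}
Equation \eqref{eq:main} has no nontrivial solution in the following cases:
\begin{enumerate}
\item $D=2$ and $p\le37$ \textup{(\cite[Lemma~15.7.3]{Cohen}; for $p\le13$ see also \cite[Theorem~1.2]{KatzPratt})};
\item $D=3$ and $p\le31$, or $D=5$ and $p\le23$ \textup{(\cite[\S5.2]{Lombardo})}.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:KP}, whose proof relies on linear forms in logarithms and on computation, is also used in \cite{Lombardo}. Here it serves only to make the translation of the points harmless when $D=2$. Theorem~\ref{thm:small} records finitely many machine calculations and is not used for Theorem~\ref{thm:bound}.

\subsection{Structure of the paper}
Section~\ref{sec:solutions} constructs the sequence $f$, and Section~\ref{sec:analytic} supplies the rational approximations. The two bounds for the determinant are proved and compared in Section~\ref{sec:det}. Section~\ref{sec:application} deduces Theorems~\ref{thm:bound} and~\ref{thm:main}.

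\paragraph{Conventions.}
We view $K=\Q(\sqrt D)$ inside $\R$, and write $\Ocal$ for its ring of integers, a bar for conjugation and $\Norm$ for the norm. A \emph{window} is a finite set of consecutive integers.

\paragraph{Computations.}
No new machine computation is needed. We have neither rerun the calculations behind Theorem~\ref{thm:small} nor found a way to avoid them. In particular, part (2) is taken from Lombardo's paper. It is the only result of that paper that we use, and it does not depend on his bounds for $p$.

\section{Estimates for solutions of Equation~\eqref{eq:main}}\label{sec:solutions}
For $D=2,3,5$ the ring $\Ocal$ is a principal ideal domain, and its positive units of norm $1$ are the powers of
\[
\alpha=3+2\sqrt2,\qquad \alpha=2+\sqrt3,\qquad \alpha=\frac{3+\sqrt5}2,
\]
respectively. From now on $(a,b)$ is a nontrivial solution of \eqref{eq:main}, with $a\ge0$.

\begin{lemma}\label{lem:b}
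The integer $b$ is prime to $2D$ and $b\ge7$. If $D\ne2$, then $b\ge11$.
\end{lemma}
\begin{proof}
From $b^p\ge-D$ we get $b\ge-1$, and $|b|\le1$ gives only trivial solutions. So $b>1$. If a prime $\ell$ divides $b$, then $D$ is a square modulo $\ell^3$. This rules out $\ell=2,3,5$, and also $\ell=7$ when $D\ne2$.
\end{proof}

\subsection{The linear form}
Put
\[
\gamma=\frac{a+\sqrt D}{a-\sqrt D}>1,\qquad \Lambda=\log\gamma,\qquad \delta=\sqrt D\,b^{-p/2},\qquad \beta=\frac{\log\alpha}p.
\]
Since $(a+\sqrt D)(a-\sqrt D)=b^p$, we have $\sinh(\Lambda/2)=\delta$, and so $0<\Lambda<2\delta$.

\begin{lemma}\label{lem:factor}
There are $\pi\in\Ocal$ with $|\Norm(\pi)|=b$ and an integer $r$ prime to $p$ such that $\gamma=\alpha^r\xi^p$, where $\xi=|\pi/\bar\pi|=\pi^2/b$.
\end{lemma}
\begin{proof}
A common prime factor of $a+\sqrt D$ and $a-\sqrt D$ would divide both $2D$ and $b$. Hence $a+\sqrt D=u\pi^p$ with $u$ a unit and $|\Norm(\pi)|=b$. Then $\gamma=(a+\sqrt D)^2/b^p=u^2\xi^p$, and $u^2=\alpha^r$ for some $r\in\Z$.

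Suppose $p\mid r$. Then $\omega=e^{\Lambda/p}=\alpha^{r/p}\xi$ lies in $K$ and has norm $1$, and $b\omega\in\Ocal$. So $b(\omega-\omega^{-1})=b\omega-\overline{b\omega}$ is a positive integer multiple of $\sqrt D$. This gives $\sqrt D/b\le2\sinh(\Lambda/p)\le2\delta$, that is, $b^{p/2-1}\le2$, against Lemma~\ref{lem:b}.
\end{proof}

\subsection{A nearly geometric sequence}
For $x\in\Z$, let $s(x)$ be the integer with $|s(x)|<p/2$ and $x+rs(x)\equiv0\pmod p$. Define
\[
f(x)=\alpha^{(x+rs(x))/p}\,\xi^{s(x)}\in K.
\]
Then $f(x)>0$, $\overline{f(x)}=1/f(x)$ and $f(x)^p=\alpha^x\gamma^{s(x)}$. The last identity says that $\log f(x)=\beta x+s(x)\Lambda/p$, so
\begin{equation}\label{eq:close}
|\log f(x)-\beta x|<\delta\qquad\text{for all }x\in\Z.
\end{equation}

\begin{lemma}\label{lem:congruence}
Let $D\in\{3,5\}$ and $\mathfrak q=\sqrt D\,\Ocal$. Then $f(x)$ is a unit at $\mathfrak q$ and $f(x)\equiv(-1)^x\pmod{\mathfrak q}$.
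\end{lemma}
\begin{proof}
As $b$ is prime to $D$, the elements $a,\pi,\bar\pi$ are units at $\mathfrak q$. Hence so is $f(x)$, and $\gamma\equiv1$. In both cases $\alpha\equiv-1$, so $f(x)^p\equiv(-1)^x$. The group $(\Ocal/\mathfrak q)^\times$ has order $2$ or $4$, so raising to the power $p$ is injective on it.
\end{proof}

For a window $X$, write $S(X)=\sum_{x\in X}|s(x)|$.

\begin{lemma}\label{lem:S}
Let $n\ge1$. Some window of size $4n$ has $S(X)\le np$, and every window of size $4n$ has $S(X)\le np+p^2/4$.
\end{lemma}
\begin{proof}
The function $|s|$ has period $p$ and mean $(p^2-1)/(4p)<p/4$. Averaging over $p$ consecutive translates of a window gives the first claim. For the second, split $X$ into full periods and fewer than $p$ further points, at each of which $|s|$ exceeds $p/4$ by less than $p/4$.
\end{proof}

\section{Analytic preliminaries}\label{sec:analytic}

\subsection{Pad\'e approximants}
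Fix $i\ge0$, and put $k=2i+1$ and
\[
F(w)=\sum_{j=0}^i\frac{(2i-j)!}{j!\,(i-j)!}\,w^j.
\]
This polynomial is monic, and $F(0)=(2i)!/i!$. It is classical that $F(w)/F(-w)=e^w+O(w^{k})$ at $0$: this quotient is the diagonal Pad\'e approximant of the exponential. Comparing coefficients shows that
\begin{equation}\label{eq:ode}
wF''=(w+2i)F'-iF.
\end{equation}

\begin{lemma}\label{lem:pade}
Let $0<R\le(i+1)/3$. Then $F$ has no zero in the disc $|w|\le R$. On this disc, the branch of $\varphi(w)=w-\log\bigl(F(w)/F(-w)\bigr)$ with $\varphi(0)=0$ satisfies
\[
|\varphi(w)|\le e^{3R/8}\left(\frac{eR}{2k}\right)^{k}.
\]
\end{lemma}
\begin{proof}
We first locate the zeros when $i\ge1$, by a standard use of Stieltjes' relation (compare \cite{SaffVarga}). They are nonzero, hence simple by \eqref{eq:ode}. Let $z$ be a zero of least modulus. Then
\[
z+2i=\frac{zF''(z)}{F'(z)}=\sum_{z'\ne z}\frac2{1-z'/z},
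\]
where $z'$ runs over the other $i-1$ zeros. Each term has real part at most $1$, because $|z'/z|\ge1$. So $\operatorname{Re}z\le-(i+1)$, and all zeros have modulus at least $i+1$.

Since $1-t\ge e^{-9t/8}$ for $0\le t\le1/9$, it follows that for every $i\ge0$ and $|w|\le R$,
\[
|F(w)F(-w)|\ge F(0)^2\left(1-\frac{R^2}{(i+1)^2}\right)^{i}\ge F(0)^2e^{-3R/8}.
\]
Now $\varphi'(w)F(w)F(-w)$ is a polynomial of degree $2i$ with leading coefficient $(-1)^i$, and it vanishes to order $2i$ at $0$. It therefore equals $(-1)^iw^{2i}$. Integrating along a radius, we get
\[
|\varphi(w)|\le\frac{e^{3R/8}R^k}{kF(0)^2}=\frac{e^{3R/8}R^k}{\binom{2i}i\,k!}.
\]
Finally, the inequalities of Wallis and Stirling, $\binom{2i}i\ge4^i/\sqrt{\pi k/2}$ and $k!\ge\sqrt{2\pi k}\,(k/e)^k$, give $\binom{2i}ik!\ge(2k/e)^k$.
\end{proof}

\subsection{Approximation on an interval}

\begin{definition}
Let $g$ be a positive function on a set $X\subset\R$. A number $\lambda>0$ is an \emph{error of degree $i$} for $g$ on $X$ if $\lambda\ge1$, or if there are real polynomials $P,Q$ of degree at most $i$, positive on $X$, such that $|\log(gQ/P)|\le\lambda$ on $X$.
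\end{definition}

\begin{proposition}\label{prop:approx}
Let $0<q\le1/46$ and $t>0$. For every $i\ge0$, the number $2e^{1.02t}q^{2i+1}$ is an error of degree $i$ for $e^y$ on the interval $|y|\le4qt$.
\end{proposition}
\begin{proof}
Put $R=2qt$ and $k=2i+1$. If $i+1<3R$, then $k<12qt$. Since $12q\log(1/q)\le\frac{12}{46}\log46<1$, we get $q^k>e^{-t}$, so the number in the statement exceeds $1$.

Suppose now that $R\le(i+1)/3$. Every real $y$ with $|y|\le2R$ can be written as $w+w'$, where $|w|=R$ and $w'$ is the complex conjugate of $w$. The products $F(w)F(w')$ and $F(-w)F(-w')$ are symmetric in $w,w'$ and of degree $i$ in each. As $ww'=R^2$ is fixed, they are real polynomials $P(y)$ and $Q(y)$ of degree at most $i$. They equal $|F(\pm w)|^2$, so they are positive on the interval. By Lemma~\ref{lem:pade},
\[
\left|y-\log\frac{P(y)}{Q(y)}\right|=2\,|\operatorname{Re}\varphi(w)|\le2e^{3qt/4}q^k\left(\frac{et}k\right)^k.
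\]
It remains to note that $(et/k)^k\le e^t$ and $3q/4<0.02$.
\end{proof}

\section{The interpolation determinant}\label{sec:det}

\subsection{Definition and nonvanishing}
Let $X$ be a window of size $2m$ and let $g:X\to\R$. We write $\Delta_X(g)$ for the determinant whose columns are indexed by $x\in X$ and whose $2m$ rows are
\[
\binom xk\quad(0\le k<m),\qquad\qquad\binom xk\,g(x)\quad(0\le k<m).
\]
If $c$ is the midpoint of $X$ and $t\ne0$, the confluent Vandermonde formula gives
\begin{equation}\label{eq:vandermonde}
|\Delta_X(x\mapsto t^x)|=|t|^{mc-m^2/2}\,|t-1|^{m^2}.
\end{equation}
(For $X=\{0,\dots,2m-1\}$, the rows $\binom xk$ and $\binom xkt^{x-k}$ have determinant $(t-1)^{m^2}$. Translating $X$ amounts to unimodular row operations and a power of $t$.)

Put $g^*(x)=(-1)^xg(x)$. Laplace expansion along the last $m$ rows gives
\begin{equation}\label{eq:laplace}
\Delta_X(g^*)=\pm\sum_{I\subset X,\ |I|=m}c_I\prod_{x\in I}g(x),
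\end{equation}
where $c_I$ is the product of the minors of $\bigl(\binom xk\bigr)_{k<m}$ on $I$ and on $X\setminus I$. These are Vandermonde determinants divided by factorials, so $c_I>0$.

\begin{lemma}\label{lem:nonzero}
Let $m\ge1$. If $D\in\{3,5\}$, then $\Delta_X(f)\ne0$ for every window $X$ of size $2m$. If $D=2$, this holds for at least one such window.
\end{lemma}
\begin{proof}
For $D\in\{3,5\}$, Lemma~\ref{lem:congruence} and \eqref{eq:vandermonde} with $t=-1$ give $\Delta_X(f)\equiv\pm2^{m^2}\not\equiv0\pmod{\mathfrak q}$.

For $D=2$ we argue as in Kronecker's criterion for rationality. Suppose that $\Delta_X(f)=0$ for all $X$ of size $2m$. For each $X$ there are then polynomials $P_X,Q_X$ of degree less than $m$, not both zero, with $P_X=fQ_X$ on $X$. We have $Q_X\ne0$, since otherwise $P_X$ would have $2m$ zeros. If $Y=X+1$, the polynomial $P_XQ_Y-P_YQ_X$ has degree at most $2m-2$ and vanishes at the $2m-1$ points of $X\cap Y$. So the rational function $P_X/Q_X$ does not depend on $X$. It agrees with $f$ at some point of every window, which is impossible because $f$ grows exponentially by \eqref{eq:close}.
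\end{proof}

We will estimate the normalised determinant
\[
\Dcal_X=|\Delta_X(f)|\prod_{x\in X}f(x)^{-1/2}.
\]

\subsection{Arithmetic lower bound}
Put $\kappa=p/4$ if $D=2$, and $\kappa=0$ otherwise.

\begin{proposition}\label{prop:lower}
For every $n\ge1$ there is a window $X$ of size $4n$ with $\Dcal_X\ge(\delta/\sqrt D)^{n+\kappa}$.
\end{proposition}
\begin{proof}
By Lemmas~\ref{lem:S} and~\ref{lem:nonzero}, we can choose $X$ with $\Delta=\Delta_X(f)\ne0$ and $S(X)\le(n+\kappa)p$. The conjugate of $\Delta$ is $\Delta_X(1/f)$. Multiplying column $x$ of that determinant by $f(x)$ exchanges its two blocks of rows. Hence $\bar\Delta=\pm\Delta\prod_{x\in X}f(x)^{-1}$, and $|\Norm(\Delta)|=\Dcal_X^2$.

Now $f(x)$ is a unit times $(\pi/\bar\pi)^{s(x)}$. Multiply column $x$ of $\Delta$ by $\bar\pi^{s(x)}$ if $s(x)\ge0$, and by $\pi^{-s(x)}$ otherwise. All entries then lie in $\Ocal$, so taking norms gives $b^{S(X)}\Dcal_X^2\ge1$. Since $b^{-p/2}=\delta/\sqrt D$, the claim follows.
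\end{proof}

\subsection{Analytic upper bound}
The following lemma is the main step.

\begin{lemma}\label{lem:hankel}
Let $g$ be a positive function on a window $X$ of size $2m$. For $0\le i<m$, let $\lambda_i$ be an error of degree $i$ for $g$ on $X$. Then
\[
|\Delta_X(g)|\le|\Delta_X(g^*)|\prod_{i=0}^{m-1}\lambda_i.
\]
\end{lemma}
\begin{proof}
Let $x_0=\min X$, and give $\R^X$ the inner product
\[
\langle u,v\rangle=\sum_{x\in X}\binom{2m-1}{x-x_0}\frac{u(x)v(x)}{g(x)}.
\]
Let $V\subset\R^X$ be the space of polynomials of degree less than $m$, and let $W=g^*V$. The difference operator of order $2m-1$ kills polynomials of degree at most $2m-2$, so $W$ is orthogonal to $V$. Both spaces have dimension $m$, so $W=V^\perp$.

Define $T:W\to W$ by sending $v$ to the orthogonal projection of $v^*$ on $W$. Then $\binom xkg$ differs from $T\bigl(\binom xkg^*\bigr)$ by an element of $V$, and therefore
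\[
\Delta_X(g)=\Delta_X(g^*)\det T.
\]
Let $\sigma_0\ge\dots\ge\sigma_{m-1}$ be the singular values of $T$. Their product is $|\det T|$, so it suffices to prove $\sigma_i\le\lambda_i$. The map $v\mapsto v^*$ is an isometry, so $\sigma_i\le1$, and we may assume $\lambda_i<1$.

Take $P,Q$ of degree at most $i$ with $|\log(gQ/P)|\le\lambda_i$ on $X$. After dividing $P$ by $\cosh\lambda_i$, we have $|1-P/(gQ)|\le\tanh\lambda_i\le\lambda_i$ on $X$. Consider $v=g^*QH$, where $H$ is a polynomial of degree less than $m-i$. Then $v\in W$ and $PH\in V$, so
\[
\|Tv\|\le\|v^*-PH\|=\left\|\left(1-\frac P{gQ}\right)v^*\right\|\le\lambda_i\|v\|.
\]
These vectors $v$ form a subspace of codimension $i$ in $W$. The min--max principle now gives $\sigma_i\le\lambda_i$.
\end{proof}

Put $A_n=2e^{1.02(n-1/4)}$.

\begin{proposition}\label{prop:upper}
Suppose $\beta/2\le q\le1/46$. For every window $X$ of size $4n$,
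\[
\Dcal_X\le e^{2n\delta}\,(2\cosh q)^{4n^2}\prod_{i=0}^{2n-1}\bigl(A_nq^{2i+1}+\delta\bigr).
\]
\end{proposition}
\begin{proof}
Let $c$ be the midpoint of $X$. For $x\in X$, the number $y=\beta(x-c)$ satisfies $|y|\le4q(n-1/4)$. By Proposition~\ref{prop:approx} and \eqref{eq:close}, $A_nq^{2i+1}+\delta$ is an error of degree $i$ for $f$ on $X$. So Lemma~\ref{lem:hankel} applies with $m=2n$, and it remains to bound
\[
|\Delta_X(f^*)|\prod_{x\in X}f(x)^{-1/2}=\sum_Ic_I\prod_{x\in I}f(x)^{1/2}\prod_{x\in X\setminus I}f(x)^{-1/2},
\]
where we used \eqref{eq:laplace}. Replacing $f(x)$ by $e^{\beta x}$ changes each of these positive terms by a factor of at most $e^{2n\delta}$. By \eqref{eq:vandermonde} with $t=-e^\beta$, the sum then becomes $(2\cosh(\beta/2))^{4n^2}$.
\end{proof}

\subsection{Comparing the two bounds}
For $q\le1/46$, the sequence $u_n=A_nq^{2n+1}$ decreases to $0$.

\begin{proposition}\label{prop:compare}
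Suppose $\beta/2\le q\le1/46$, and let $n$ be the least positive integer with $u_n\le\delta$. If $n\ge5$, then
\begin{equation}\label{eq:final}
0\le\log3+n^2\log(44.5\,q)+n\log\bigl(1.55\sqrt D\bigr)+(2n+1)\,\kappa\log(1/q).
\end{equation}
\end{proposition}
\begin{proof}
By minimality, $\delta<u_{n-1}<A_nq^{2n-1}$, so $\tau=u_n/\delta$ lies in $(q^2,1]$. In the product of Proposition~\ref{prop:upper}, we factor out $A_nq^{2i+1}$ for $i<n$ and $\delta$ for $i\ge n$:
\[
\prod_{i=0}^{2n-1}\bigl(A_nq^{2i+1}+\delta\bigr)=A_n^nq^{n^2}\delta^n\prod_{j=0}^{n-1}\left(1+\frac{q^{2j+2}}\tau\right)\bigl(1+\tau q^{2j}\bigr).
\]
The logarithm of the last product is at most
\[
\frac{\tau+q^2/\tau}{1-q^2}\le\frac{1+q^2}{1-q^2}<1.01.
\]
Also $2n\delta<2nu_{n-1}<0.01$ for $n\ge5$. As $e^{1.02}<3$, Propositions~\ref{prop:lower} and~\ref{prop:upper} give
\[
(\delta/\sqrt D)^{n+\kappa}\le3\,\bigl(16e^{1.02}q\cosh^4q\bigr)^{n^2}\bigl(2e^{-0.255}\bigr)^n\,\delta^n.
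\]
Cancel $\delta^n$ and take logarithms. The result follows from $16e^{1.02}\cosh^4q<44.5$, $2e^{-0.255}<1.55$ and $\delta/\sqrt D\ge u_n/\sqrt D>q^{2n+1}$.
\end{proof}

\section{Application to $D=2,3,5$}\label{sec:application}

\subsection{Upper bounds on $p$}
\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Suppose that there is a nontrivial solution with $p\ge p_0$, and choose $q$ as in the following table. The last three columns are strict upper bounds.
\begin{center}
\begin{tabular}{cccccc}
\toprule
$D$ & $p_0$ & $q$ & $\log\alpha$ & $\log(44.5\,q)$ & $\log(1.55\sqrt D)$\\
\midrule
$2$ & $41$ & $1/46$ & $1.763$ & $-0.033$ & $0.79$\\
$3$ & $37$ & $1/56$ & $1.317$ & $-0.229$ & $0.99$\\
$5$ & $29$ & $1/60$ & $0.963$ & $-0.298$ & $1.25$\\
\bottomrule
\end{tabular}
\end{center}
In each row $\log\alpha<2qp_0$, so $\beta/2\le q$. Let $n$ be as in Proposition~\ref{prop:compare}, and note that $\log3<1.1$.

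For $D=5$, Lemma~\ref{lem:b} gives $\delta\le\sqrt5\cdot11^{-29/2}<2\cdot10^{-15}$, whereas $u_4>9\cdot10^{-15}$. So $n\ge5$. Inequality \eqref{eq:final} gives $0\le1.1+1.25n-0.298n^2$, which is false for $n\ge5$.

For $D=3$, we have $\delta\le\sqrt3\cdot11^{-37/2}<10^{-19}$, whereas $u_5>10^{-17}$. So $n\ge6$. Now \eqref{eq:final} gives $0\le1.1+0.99n-0.229n^2$, which is false for $n\ge6$.

For $D=2$, Theorem~\ref{thm:KP} and the inequality $46^3<10^5$ give
\[
46^{2n+1}>\sqrt2/\delta=b^{p/2}>10^{500p}>46^{300p}.
\]
So $n\ge150p$, and $\kappa\le n/600$. The last term of \eqref{eq:final} is therefore at most $0.013n^2+0.01n$. We obtain $0\le1.1+0.8n-0.02n^2$, which is false for $n\ge42$.

Hence $p<p_0$ in all three cases, as required.
\end{proof}

\subsection{The small exponents}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
A nontrivial solution would satisfy the bounds of Theorem~\ref{thm:bound}. These are exactly the exponents excluded by Theorem~\ref{thm:small}.
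\end{proof}

\begin{remark}
We recall what the calculations behind Theorem~\ref{thm:small} are. Write $\Ocal=\Z[\omega]$, with $\omega=\sqrt2$, $\sqrt3$ or $(1+\sqrt5)/2$. In the factorisation $a+\sqrt D=u\pi^p$, the unit $u$ may be taken from a fixed set of $p$ representatives modulo $p$-th powers. Put $\pi=U+V\omega$ and compare coefficients of $\omega$. For each $u$ this gives a Thue equation of degree $p$ in $U,V$, with right-hand side $1$ for $D=2,3$ and $2$ for $D=5$.

The cited works solve these equations with PARI/GP, using a modular sieve to discard most values of $u$ for the larger primes. Katz and Pratt asked whether the calculation in \cite{Cohen} depends on the generalised Riemann hypothesis. It is explained in \cite[\S5.2]{Lombardo} that the solver's output is unconditional for all of these equations.

Theorem~\ref{thm:bound} removes the need for the four largest cases computed in \cite{Lombardo}, namely $p=41,43,47$ for $D=2$ and $p=37$ for $D=3$. In particular, for $D=2$ both quoted inputs predate that paper.
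\end{remark}

\end{document}
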